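\documentclass[aps,prl,onecolumn,amsmath,amssymb]{revtex4}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Localized Band Edge States at Every Density in 2D and 3D Systems
with Gas-like Disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a tight binding model of an amorphous conductor in which
uncorrelated sites of unit density are coupled by a hopping integral
$e^{-\gamma r}$, with no diagonal disorder. Phase diagrams for this model have
rested on finite size scaling of numerical data. We prove that in every
dimension, and for every $\gamma$, the infinite system has pure point spectrum
with exponentially decaying wave functions throughout an interval of energies
adjoining the antibonding band edge. The width of the interval is at least of
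order $\gamma$ as $\gamma\to0$, and the fraction of states it contains is
bounded below independently of $\gamma$. A localized phase therefore survives
however long the hopping range becomes in comparison with the interparticle
separation, and extended states cannot reach this edge in either 2D or 3D.
The proof is a multiscale analysis of an equivalent field equation, with
resonances controlled by dilation on short scales and by an analytic
deformation of the gas into a lattice on long scales.
\end{abstract}

\maketitle

Localization by random site energies, the problem posed by
Anderson~\cite{Anderson}, can be established rigorously at strong disorder and
near band edges~\cite{FS,vDK}. Recent preprints also report pure point
spectrum at all disorder strengths in 2D and absolutely continuous spectrum at
weak disorder in 3D~\cite{OpenAI}. Less is known when the sites are identical
and only their positions are random, as in the Lifshitz model of an impurity
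band~\cite{Lifshitz}. Mobility edges for this gas-like disorder have been
located numerically~\cite{Ching,Krich,Priour}. For the related distance
matrices, Bogomolny, Bohigas, and Schmit~\cite{BBS} argued heuristically that
unusually close pairs of sites carry localized states. Existing theorems for
Poisson potentials~\cite{GHK} and for long range hopping~\cite{JS} require a
random potential and do not cover this model. Our aim is to prove the existence
of a localized phase in the bulk limit with no assumption of low density.

Let the sites $x_j$ form a Poisson process $X$ of unit density in
$\mathbb R^D$. We use the single particle Hamiltonian of Priour~\cite{Priour},
\begin{equation}
\mathcal H=-t_0\sum_{i\ne j}e^{-\gamma r_{ij}}|i\rangle\langle j|=t_0(1-K),
\qquad K_{ij}=e^{-\gamma r_{ij}},
\label{H}
\end{equation}
where $t_0>0$, $r_{ij}=|x_i-x_j|$, and $l=1/\gamma$ is the hopping range in
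units of the interparticle separation. Since $K$ is positive definite, energies
may be written $E=t_0(1-\lambda)$ with $\lambda\ge0$. We call $E=t_0$ the
antibonding edge. Let $\mathcal N(\lambda)$ be the fraction of states with
$E\ge t_0(1-\lambda)$, that is, the integrated density of states of $K$.

\begin{theorem}
For each $D\ge1$ and $\gamma_1>0$ there are constants $c_*,C_*>0$ such that the
following holds for every $0<\gamma\le\gamma_1$.

(i) Almost surely, $\mathcal H$ is essentially self-adjoint on finitely
supported vectors, and its spectrum in $[t_0(1-c_*\gamma),\,t_0]$ is pure point.
Every eigenfunction with energy in this interval obeys
$|\psi_j|\le C_\psi e^{-m|x_j|}$, with a nonrandom rate $m=m(\gamma,E)>0$.

(ii) For $0<\lambda\le c_*\gamma$,
$\;C_*^{-1}(\lambda/\gamma)^D\le\mathcal N(\lambda)\le C_*(\lambda/\gamma)^D$.
\end{theorem}

In terms of the normalized energy rank $\tilde r\in[0,1]$ of
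Ref.~\cite{Priour}, all states with $\tilde r>1-f_0$ are localized, where
$f_0=c_*^D/C_*$ does not depend on $\gamma$. The phase diagrams of that work
have extended states reaching $\tilde r=1$ for $\gamma<2.5$ in 3D and for
$\gamma=0.3$ and $0.5$ in 2D. With the sign in Eq.~(\ref{H}), this cannot
persist in the bulk limit. If levels are instead ranked with the opposite sign
of $t_0$, the theorem proves that there is a localized region at small
$\tilde r$, and that it does not close as $\gamma\to0$. The power law in (ii)
was predicted for distance matrices in Ref.~\cite{BBS}; the main assertion is
(i).

Two features of the model make the proof difficult. For small $\gamma$ each
site is strongly coupled to about $\gamma^{-D}$ others, so one cannot expand in
the hopping. Moreover, levels do not depend monotonically on the random
positions, so the usual Wegner bound~\cite{Wegner} on resonances is not
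available. We meet the first difficulty by passing to a field equation in which
the long range of the hopping has disappeared. The second is handled inside a
multiscale induction of the type introduced in Refs.~\cite{FS,vDK}.

Put $\sigma=(D+1)/2$ and $A=(-\Delta+\gamma^2)^\sigma$. Fourier transformation
gives $Ae^{-\gamma|x|}=\kappa\gamma\,\delta(x)$, where $\kappa>0$ depends only
on $D$. If $K\psi=\lambda\psi$, the field $u(x)=\sum_j\psi_je^{-\gamma|x-x_j|}$
satisfies $u(x_j)=\lambda\psi_j$, and hence
\begin{equation}
\cL u=0,\qquad \cL=A-gV,\qquad V=\sum_j\delta(x-x_j),\qquad
g=\kappa\gamma/\lambda .
\label{field}
\end{equation}
The connection with powers of the Laplacian for odd $D$ was noted in
Ref.~\cite{BBS}. The window in the theorem corresponds to $g\ge\kappa/c_*$, a
condition which does not involve $\gamma$.

Since $\sigma>D/2$, functions in the Sobolev space $H^\sigma$ are continuous,
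and $\cL$ maps $H^\sigma$ to $H^{-\sigma}$ on a torus. Norms of $\cL$ and
$\cL^{-1}$ always refer to these spaces. On a torus, $K$ denotes the matrix
with periodized entries, and sites are allowed to coincide. Writing
$Su=(u(x_j))_j$, we have $V=S^*S$ and $K/\lambda=gSA^{-1}S^*$. We call a
configuration $h$-dense, for $h\ge1$, if every cube of side $h$ contains a site.
We measure its distance from resonance by
\[
\varepsilon=\min\{1,\ \dist(1,\mathrm{spec}\,K/\lambda)\}.
\]
Until further notice, $C$ and $c$ are positive constants depending only on $D$
and $\gamma_1$.

\begin{lemma}
Consider $N$ sites on a torus of side at least $10$, with $\gamma\le2\gamma_1$
and $g\ge1$.

(a) If the sites are $h$-dense, then $\|\cL^{-1}\|\le Ch^{2\sigma}/\varepsilon$.
For arbitrary sites this holds with $h=1+1/\gamma$. Conversely,
$\|(1-K/\lambda)^{-1}\|\le1+CgN\|\cL^{-1}\|$.

(b) If distinct locations are at least $\delta\le1$ apart, all nonzero
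eigenvalues of $K$ are at least $c\gamma\delta$. For distinct sites, on a torus
or in $\mathbb R^D$, one has $K\ge c\gamma\delta$.

(c) One has $-DK\le\gamma\partial_\gamma K\le K$. If the sites are $h$-dense and
$\gamma h\le c$, a normalized eigenvector with eigenvalue $0<\mu\le\kappa\gamma$
satisfies $\langle\psi,\gamma\partial_\gamma K\psi\rangle\ge\mu/2$.
\end{lemma}

\noindent\emph{Proof.} We first derive a sampling inequality of a kind familiar
in approximation theory~\cite{NWW}. For $h$-dense sites,
\begin{equation}
\|u\|_2^2\le Ch^{2\sigma}|u|_\sigma^2+Ch^D\sum_j|u(x_j)|^2,\qquad
|u|_\sigma=\|(-\Delta)^{\sigma/2}u\|_2 .
\label{sampling}
\end{equation}
Divide the torus into cubes $Q$ of side between $h$ and $2h$, with a site $x_Q$
in each. Sobolev's inequality gives
$h^D\sum_Q\sup_Q|v|^2\le C\|v\|_2^2+Ch^{2\sigma}|v|_\sigma^2$. Split
$u=u_<+u_>$ at wave number $\eta/h$, with $\eta\le1$. Taking $v=h\nabla u_<$, we
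find $\|u_<\|_2^2\le Ch^D\sum_Q|u_<(x_Q)|^2+C\eta^2\|u_<\|_2^2$, and we fix
$\eta$ small enough to absorb the last term. Taking $v=u_>$ bounds both
$\|u_>\|_2^2$ and $h^D\sum_Q|u_>(x_Q)|^2$ by $Ch^{2\sigma}|u|_\sigma^2$. This
proves Eq.~(\ref{sampling}).

(a) By Eq.~(\ref{sampling}),
$\langle u,(A+gV)u\rangle\ge ch^{-2\sigma}\|u\|_{H^\sigma}^2$. For
$h=1+1/\gamma$, the term $A$ alone gives this bound. The operator
$Z=gA^{-1/2}VA^{-1/2}$ has the same nonzero spectrum as $K/\lambda$, and
$A\pm gV=A^{1/2}(1\pm Z)A^{1/2}$. The first claim follows from
$\|(1+Z)(1-Z)^{-1}\|\le3/\varepsilon$. The converse follows from
$(1-K/\lambda)^{-1}=1+gS\cL^{-1}S^*$ and $\|S\|^2\le CN$.

(b) For distinct sites let $v=\sum_j\psi_jb((x-x_j)/\delta)$, where $b$ is smooth,
supported in $|x|<1/2$, and $b(0)=1$. Then $Sv=\psi$, and interpolation between
integer Sobolev norms gives $\langle v,Av\rangle\le C\delta^{-1}\|\psi\|^2$.
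The Schwarz inequality yields
$\|\psi\|^4\le\langle v,Av\rangle\langle\psi,K\psi\rangle/(\kappa\gamma)$, so
$K\ge c\gamma\delta$. With multiplicities, the nonzero eigenvalues are those of
$n^{1/2}K'n^{1/2}$, where $K'$ belongs to the distinct locations and $n\ge1$ is
the diagonal matrix of multiplicities.

(c) The operation $\gamma\partial_\gamma$ multiplies the Fourier weight
$\kappa\gamma(k^2+\gamma^2)^{-\sigma}$ by
$1-2\sigma\gamma^2/(k^2+\gamma^2)$, which lies in $[-D,1]$. For
$u=\kappa\gamma A^{-1}S^*\psi$ we have $\langle u,Au\rangle=\kappa\gamma\mu$ and
$\|Su\|^2=\mu^2\le\langle u,Au\rangle$. Thus Eq.~(\ref{sampling}) gives
$\|u\|_2^2\le Ch^{2\sigma}\langle u,Au\rangle$, and H\"older's inequality gives
\[
\frac{\langle\psi,\gamma\partial_\gamma K\psi\rangle}{\mu}
=1-2\sigma\gamma^2\,
\frac{\langle u,(-\Delta+\gamma^2)^{\sigma-1}u\rangle}{\langle u,Au\rangle}
\ge1-C\gamma^2h^2 .
\]
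This is at least $1/2$ when $\gamma h$ is small.\eop

For odd $D$ the operator $A$ is local. For even $D$, its kernel at $x\ne0$ is a
constant times $\int_0^\infty t^{-1-\sigma-D/2}e^{-\gamma^2t-|x|^2/4t}dt$, and
is therefore bounded by $C|x|^{-2D-1}e^{-\gamma|x|/\sqrt2}$. Let $A_R$ be
obtained by multiplying the kernel by a smooth cutoff equal to $1$ for
$|x|\le R/2$ and to $0$ for $|x|\ge R$, where $R\ge1$. With $\cL_R=A_R-gV$,
\begin{equation}
\|\cL-\cL_R\|\le w(R):=CR^{-D-1}e^{-\gamma R/3}.
\label{tail}
\end{equation}
Multiplication by a smooth function $\chi$ commutes with $V$, so
\begin{equation}
\cL_R(\chi u)=\chi\cL_Ru+[A_R,\chi]u .
\label{cut}
\end{equation}
The commutator is bounded if the derivatives of $\chi$ are, and it involves
only points within distance $R$ of the support of $\nabla\chi$. For
$\chi(x)=\chi_0(x/L)$, with $\chi_0$ fixed and compactly supported, its norm is
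at most $C/L$. Indeed, the mean value theorem for the symbol of $A$ gives
$\|[A,\chi]\|\le C\int|k|(1+|k|)^{2\sigma}|\hat\chi(k)|dk\le C/L$, and the kernel
of $A-A_R$ has a bounded first moment.

To localize norms, take a smooth partition of unity
$\varphi_y(x)=\varphi(x-y)$, $y\in\mathbb Z^D$, with $\varphi$ supported in
$[-1,1]^D$. For a region $\Omega$ put
\[
\|u\|_\Omega=\Big(\sum_{y\in\Omega\cap\mathbb Z^D}
\|\varphi_yu\|_{H^\sigma}^2\Big)^{1/2},\qquad
\|f\|^*_\Omega=\Big(\sum_{y\in\Omega\cap\mathbb Z^D}
\|\varphi_yf\|_{H^{-\sigma}}^2\Big)^{1/2}.
\]
When $\Omega$ is all of space or a whole torus, these are equivalent to the
$H^{\pm\sigma}$ norms, uniformly in the size of the torus~\cite{Triebel}.
Distances between regions are measured in the maximum norm.

We now fix $\lambda$ and introduce a sequence of lengths. Let $\zeta=1/(10D)$.
An exponent $\alpha\ge2$, depending only on $D$, is chosen in the proof of
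Lemma 3. We then set $P=2\alpha(11D+1)$ and choose a large integer $J$. The
constant $c_*$ is chosen last.

Let $L_0$ be the largest power of two not exceeding $g^{1/(P+2)}$. Taking $c_*$
small makes $L_0$ as large as we wish, and we use this without further comment.
Let $k_*$ be the first index for which $L_k\ge\gamma^{-4}$. Set
$R_k=L_k^{1-\zeta}$, and take $L_{k+1}$ to be the least power of two satisfying
the inequality below:
\[
\begin{array}{llll}
k<k_*:&\quad L_{k+1}\ge L_k^{1+1/(8D)},&\quad\Gamma_k=L_k^{D+1/2},
&\quad p_k=L_k^{-1/4};\\[3pt]
k\ge k_*:&\quad L_{k+1}\ge L_k^{\alpha},&\quad\Gamma_k=\exp(L_k^{\zeta/2}),
&\quad p_k=L_k^{-P}.
\end{array}
\]
In both regimes
\begin{equation}
R_{k+1}\ge L_k,\qquad \Gamma_kw(R_k)\le L_k^{-1/4}.
\label{scales}
\end{equation}
The second inequality uses the power law in Eq.~(\ref{tail}) for $k<k_*$ and
the exponential for $k\ge k_*$.

The unit cubes $Q_y$ centered at $y\in\mathbb Z^D$ are called \emph{cells}. We
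group them into nested grids of \emph{blocks}, of side $L_k$ at level $k$. A
level $k$ \emph{box} $B$ is a cube made of $5^D$ such blocks, and $B^{(t)}$ is
the concentric cube of side $tL_k$. We call $B$ \emph{good} for a configuration
if, for every $u$ locally in $H^\sigma$,
\begin{equation}
\|u\|_{B^{(1)}}\le\Gamma_k\|\cL_{R_k}u\|^*_{B^{(4)}}
+L_k^{-1/2}\|u\|_{B^{(4)}} .
\label{good}
\end{equation}
This property depends only on the sites in $B$.

Suppose every level $k$ box whose central block meets $\Omega$ is good, and let
$R\ge R_k$. The operator $\cL_R-\cL_{R_k}$ has range $R$ and norm at most
$2w(R_k)$. Summing the square of Eq.~(\ref{good}) over boxes and using
Eq.~(\ref{scales}), we obtain
\begin{equation}
\|u\|_\Omega\le C\Gamma_k\|\cL_Ru\|^*_{\Omega'}+\tfrac14\|u\|_{\Omega'},
\label{cover}
\end{equation}
where $\Omega'$ is the set of points within $3L_k+R$ of $\Omega$. If $\Omega$ is
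a whole torus we may take $R=\infty$, and conclude that
$\|\cL^{-1}\|\le C\Gamma_k$.

\begin{lemma}
There are constants $C_0,C_1$ such that a level $k$ box $B$ is good if, when
$B$ is regarded as a torus, either of the following holds.

(a) The sites are $(\log L_k)^3$-dense, and distinct locations are at least
$C_0/g$ apart.

(b) We have $k\ge1$ and $\|\cL^{-1}\|\le\Gamma_k/C_1$, and at most $J$ level
$k-1$ boxes of the torus fail to be good.
\end{lemma}

\noindent\emph{Proof.} Write $L=L_k$ and $R=R_k$. In case (a), Lemma 1(b) gives
$\varepsilon=1$, so $\|\cL^{-1}\|\le C(\log L)^{6\sigma}$. In both cases
Eq.~(\ref{scales}) shows that $G=\cL_R^{-1}$ exists on the torus, with
$\|G\|\le2\|\cL^{-1}\|$. Let $\chi$ vary on the scale $L$, equal $1$ on $B^{(2)}$,
and vanish outside $B^{(3)}$. By Eq.~(\ref{cut}),
\[
\chi u=G\chi\cL_Ru+v,\qquad v=G[A_R,\chi]u,\qquad
\|v\|_{H^\sigma}\le C\|G\|L^{-1}\|u\|_{B^{(4)}} .
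\]
The first term gives the first term of Eq.~(\ref{good}) if $C_1$ is large. In
case (a), the bound on $v$ gives the second.

In case (b), note that $\cL_Rv=0$ in $B^{(1.9)}$. Between $B^{(1.2)}$ and
$B^{(1.8)}$ there is a cubic shell of thickness at least $L/(4J+4)$ that meets
only good level $k-1$ boxes. Start from the middle third of the shell and
iterate Eq.~(\ref{cover}) at level $k-1$. Each step widens the region by at most
$4R$ on either side, so the norm of $v$ on the middle third is at most
$C4^{-cL^\zeta/J}\|v\|_{H^\sigma}$.

Let $\chi'$ equal $1$ in the region enclosed by the shell and fall to $0$ in its
middle ninth. Then Eq.~(\ref{cut}) gives $\chi'v=G[A_R,\chi']v$. Therefore
$\|v\|_{B^{(1)}}\le C\Gamma_k^2\,4^{-cL^\zeta/J}\|u\|_{B^{(4)}}$, and the
coefficient is less than $L^{-1/2}$.\eop

The induction must include partly crystalline configurations. To
\emph{collapse} a block is to move each of its sites to the center of the cell
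containing it. A \emph{version} of $X$ in a box is obtained by collapsing any
subset of its $5^D$ blocks. The box is \emph{sound} if it is good for all
$2^{5^D}$ versions.

We are also free to choose the spacing of the cells. Measuring lengths in units
of $a\in[1,2]$ changes the density to $a^D$ and $(\gamma,g)$ to $(a\gamma,ag)$,
while leaving $K$ and $\lambda$ unchanged. We keep the numbers $L_k$ and $k_*$
as already defined. Equation~(\ref{scales}) and Lemmas 1 and 2 hold uniformly
in $a$.

\begin{lemma}
For every $\gamma\le\gamma_1$ and $0<\lambda\le c_*\gamma$ there is a unit of
length $a\in[1,2]$ for which, at every level $k$, a box is unsound with
probability at most $p_k$.
\end{lemma}

\noindent\emph{Proof.} Write $L=L_k$ and regard the box as a torus. Call $X$
\emph{typical} if it is $\log^2L$-dense and has at most $\log^2L$ sites in each
cell. This fails with probability at most $e^{-c\log^2L}$. All versions of a
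typical $X$ are $h$-dense, with $h=\log^2L+2$.

For $k=0$, the probability that a site lies within $C_0/g$ of another site or of
a cell center is at most $CL_0^Dg^{-D}\le CL_0^{-P-1}$. The claim then follows
from Lemma 2(a).

Let $k\ge1$ and $\ell=L_{k-1}$, and assume the claim at level $k-1$. In either
regime, the expected number of unsound level $k-1$ boxes of the torus is at
most $C\ell^{-1/8}$. Each such box overlaps at most $9^D$ boxes, itself
included, and disjoint boxes are independent. The probability of more than $J$
unsound boxes is therefore at most $(C\ell^{-1/8})^{J/9^D}$, which is less than
$L^{-P-1}$ for large $J$. A version at level $k$ restricts to a version in each
level $k-1$ box. By Lemma 2(b), it remains to prove
\begin{equation}
\mathbb P\big(\|\cL^{-1}\|>\Gamma_k/C_1\text{ for some version}\big)\le p_k/2 .
\label{res}
\end{equation}

Consider first the short scales $1\le k\le k_*$. Here $L\le2\gamma^{-5}$, so
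$a\gamma h$ is small and Lemma 1(c) applies to every version of a typical $X$.
Fix the set of collapsed blocks. For $0<\eta<1/4$, take a smooth nondecreasing
$f$ that rises from $0$ at $\lambda(1-2\eta)$ to $1$ at $\lambda(1+2\eta)$. We
require $f'\le1/(\eta\lambda)$ everywhere, and $f'\ge1/(5\eta\lambda)$ within
$\eta\lambda$ of $\lambda$.

The quantity $\Phi(a)=\mathbb E\,\mathrm{Tr}f(K)$ depends on $a$ through the
density $a^D$ and the decay constant $a\gamma$. By eigenvalue interlacing,
adding a site cannot decrease $\mathrm{Tr}f(K)$. The density thus makes a
nonnegative contribution to $\Phi'$, and
\[
a\Phi'(a)\ge\mathbb E\sum_if'(\mu_i)
\langle\psi_i,\gamma\partial_\gamma K\psi_i\rangle
\ge\frac c\eta\,\mathbb P(\text{typical},\ \varepsilon<\eta)
-\frac C\eta\,\mathbb E[N;\text{not typical}],
\]
where $\mu_i,\psi_i$ are the eigenvalues and eigenvectors of $K$. Since
$0\le\Phi\le CL^D$, integration gives
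\begin{equation}
\int_1^2\mathbb P(\text{typical},\ \varepsilon<\eta)\,da
\le C\eta L^D+e^{-c\log^2L}.
\label{wegner}
\end{equation}
Take $\eta=CC_1h^{2\sigma}/\Gamma_k$, apply Lemma 1(a), and sum over versions.
The left side of Eq.~(\ref{res}), averaged over $a$, is then at most
$p_kL_k^{-1/8}$. By Markov's inequality, Eq.~(\ref{res}) fails on a set of $a$
of measure at most $2L_k^{-1/8}$. These measures sum to less than one, so a
single $a$ works for all $1\le k\le k_*$. We fix this $a$, taking $a=1$ if
$k_*=0$.

On the long scales $k>k_*$ dilation is no longer sufficient, because a large box
may contain voids of size $1/\gamma$. We use analyticity instead. Cartan's
estimate was introduced as a substitute for the Wegner bound in
Refs.~\cite{BGS,Bourgain} and developed in Ref.~\cite{Krueger}. To apply it
here we need a nonresonant reference configuration, and a path to it that
avoids the singularities of $r_{ij}$. We have $\ell\ge\gamma^{-4}$ and
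$\ell^\alpha\le L<2\ell^\alpha$. Fix a version $Y$, and call its sites
\emph{mobile} if they lie in blocks that were not collapsed.

Mark a level $k-1$ block if the box centered on it is unsound, or if it contains
a site of $X$ within $\omega=\ell^{-D-1}$ of a cell wall. This has probability at
most $C/\ell$. Link marked blocks that are at most $11$ block spacings apart.
The probability that some linked cluster has more than $J$ members is at most
$L^DC^J(C/\ell)^{J/9^D}\le L^{-P-1}$, again for large $J$.

We may therefore assume that $X$ is typical, that at most $J$ boxes are unsound,
and that all clusters have at most $J$ members. Let $\mathcal M$ be the union of
those clusters containing the central block of an unsound box. Let $T$ be the
union of the blocks within $10$ spacings of $\mathcal M$. Then
$|T|\le CJ^2\ell^D$, and $T$ contains at most $\ell^{D+1}$ sites. Blocks at $1$
to $11$ spacings from $\mathcal M$ are unmarked.

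Put $\delta=\ell^{-2D-3}$, and consider shifting all cell walls by
$\theta=4j\delta(1,\dots,1)$ with $0\le j\le D\ell^{D+1}$. Every coordinate of
$\theta$ is less than $\omega$. A given site lies within $\delta$ of the shifted
walls for at most $D$ values of $j$. Hence we can choose $\theta$ so that no site
of $X$ in $T$ does. The regions $T$ and $T+\theta$ contain the same sites, since
the blocks along the boundary of $T$ are unmarked.

Let $x_1,\dots,x_n$ be the mobile sites in $T+\theta$, with
$x_i\in Q_{y_i}+\theta$. Move them along the paths
\begin{equation}
x_i(\tau)=y_i+\tau(x_i-y_i),
\label{path}
\end{equation}
keeping all other sites fixed. Write $M(\tau)=1-K(\tau)/\lambda$ for the
resulting matrix, so that $\tau=1$ corresponds to $Y$.

At $\tau=0$, every level $k-1$ box of the torus is good. If the central block is
within $7$ spacings of $\mathcal M$, all sites of the box are at cell centers,
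and Lemma 2(a) applies. Otherwise the box is sound, and every moved site that
starts or ends in it comes from a block at $5$ to $10$ spacings from
$\mathcal M$. Such a block is unmarked, so the site moves to the center of its
own unshifted cell. The configuration in the box is thus a version of $X$.
Equation~(\ref{cover}) and Lemma 1(a) now give
\begin{equation}
\|M(0)^{-1}\|\le1+CgN\Gamma_{k-1}\le e^{\ell},
\label{reference}
\end{equation}
where we used $N\le L^{D+1}$ and $g\le(2\ell)^{P+2}$.

Next regard $T$, $\theta$, the fixed sites, $n\le\ell^{D+1}$, and the centers
$y_i$ as given. These data determine $M(0)$, and we suppose that
Eq.~(\ref{reference}) and $N\le L^{D+1}$ hold. Let $\mathbf x=(x_1,\dots,x_n)$
range over $\mathcal Q=\prod_i(Q_{y_i}+\theta)$, which has volume one. For each
$\mathbf x$, we claim that $M(\tau)$ is analytic in
\[
\mathcal D=\bigcup_{0\le t<1}\{|\tau-t|<b(1-t)\},\qquad b=1/(160\sqrt D).
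\]

If a moving site is paired with another moving site having the same center, or
with a fixed site at that center, their distance is $\tau$ times a constant and
continues analytically. For every other pair involving a moving site $i$,
periodic images included, the partner lies outside $Q_{y_i}+\theta$ when
$\tau=t\in[0,1)$. The separation vector then satisfies $|z(t)|\ge(1-t)/4$, while
$|dz/d\tau|\le4\sqrt D$. For $|\tau-t|<b(1-t)$ we get
$|z(\tau)-z(t)|\le|z(t)|/10$. Thus $z(\tau)\cdot z(\tau)$ has positive real part,
and its principal square root has real part at least $|z(t)|/2$. This proves the
claim, and bounds the entries of $K(\tau)$ by $C(1+\gamma^{-D})$.

Consequently $M(\tau)-M(0)$ has norm at most $e^\ell$ in $\mathcal D$, and its
rank is at most $2n$. Let $F(\tau)=\det[M(\tau)M(0)^{-1}]$ and
$\beta=12\ell^{D+2}$. At most $4n$ singular values of $M(\tau)M(0)^{-1}$ differ
from $1$, and each is at most $1+e^{2\ell}$. It follows that
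\begin{equation}
F(0)=1,\qquad|F(\tau)|\le e^\beta,\qquad
\|M(\tau)^{-1}\|\le e^{2\beta}/|F(\tau)| .
\label{det}
\end{equation}

We carry the lower bound at $\tau=0$ toward $\tau=1$ along a chain of discs. Put
$1-t_j=(1-b/4)^j$, $\rho_j=b(1-t_j)$, and
\[
m_j=\beta-\log\sup_{|\tau-t_j|\le\rho_j/20}|F(\tau)| ,
\]
so that $m_0\le\beta$. The disc in this supremum lies inside
$|\tau-t_{j+1}|\le\rho_{j+1}/2$. Hadamard's three circles theorem therefore gives
$m_{j+1}\le5m_j$. After $O(\log(1/\delta))$ steps we reach
$\delta/4\le1-t_j\le\delta/2$, with $m_j\le\ell^{C_2}$. Here $C_2\ge D+2$ depends
only on $D$. We now fix $\alpha$ by
\[
\alpha\zeta/2=C_2+D+3 .
\]

Cartan's estimate~\cite{Levin} has the following form. If $\phi$ is analytic with
$|\phi|\le1$ in the unit disc, and $\sup_{|z|\le1/20}|\phi|\ge e^{-m}$ with
$m\ge1$, then the set of real $z\in[-\frac1{20},\frac1{20}]$ where
$|\phi(z)|<e^{-s}$ has measure at most $Ce^{-cs/m}$. Apply this to $e^{-\beta}F$
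on the last disc, with $s=L^{\zeta/2}/2$. By Eq.~(\ref{det}), there is an interval
$\mathcal I\subset[1-\delta,1]$, independent of $\mathbf x$, such that
$\|M(\tau)^{-1}\|>e^{2\beta+s}$ for at most a fraction $C\exp(-c\ell^{D+3})$ of the
points $\tau\in\mathcal I$.

Integrate this statement over $\mathbf x\in\mathcal Q$. For $\tau\in\mathcal I$,
the map~(\ref{path}) has Jacobian at most one. Its image contains every
$\mathbf x$ whose sites are at least $\delta$ from the shifted walls. Among such
$\mathbf x$, those with $\|M(1)^{-1}\|>e^{2\beta+s}$ therefore occupy a volume at
most $C\exp(-c\ell^{D+3})$.

For given $T$ and $\theta$, the mobile sites in $T+\theta$ are independent of the
fixed sites. Their $n$-site configurations have probability density at most
$2^{Dn}/n!$. Summing over the $|T|^n$ choices of centers and over $n$ costs a
factor at most $\exp(2^D|T|)$. There are at most $L^{CJ^2}$ choices of $T$,
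$\theta$, and the version. The total probability of a resonance of this kind is
thus less than $e^{-\ell}$. Outside the events we have excluded, Lemma 1(a) gives
$\|\cL^{-1}\|\le Ch^{2\sigma}e^{2\beta+s}\le\Gamma_k/C_1$ for every version. This
proves Eq.~(\ref{res}).\eop

Lemma 3 concerns one energy at a time, and we must now treat all energies
together. We return to the original unit of length, fix $\gamma$, and fix a
compact interval $I\subset(0,c_*\gamma]$. From here on, constants may also
depend on $\gamma$ and $I$. Put $U(y)=\|\varphi_yu\|_{H^\sigma}$. By a
\emph{solution} we mean a solution of Eq.~(\ref{field}) in $\mathbb R^D$ for which
$U$ is polynomially bounded. For a cube $\Lambda$, let $3\Lambda$ be the
concentric cube with three times the side.

\begin{lemma}
Let $L$ be sufficiently large, let $\lambda\in I$, and let $\Lambda$ be a cube of
side $L$. There is an event, called $\lambda$-regularity of $\Lambda$, which
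depends only on the sites in $3\Lambda$ and has probability at least
$1-L^{-10D}$. On this event, every solution at any $\lambda'\in I$ with
$|\lambda'-\lambda|\le e^{-L^{1/4}}$ satisfies
\begin{equation}
\max_{y\in\Lambda}U(y)\le e^{-L^{1/3}}\,\bar U,\qquad
\bar U=\sup_ze^{-\gamma\,\dist(z,3\Lambda)/10}\,U(z).
\label{regular}
\end{equation}
\end{lemma}

\noindent\emph{Proof.} Use the unit of length supplied by Lemma 3 for $\lambda$.
Local norms in the two units are comparable after enlarging regions by a bounded
amount. Choose $k\ge k_*$ with $L_k\le L^{1/2}<L_{k+1}$, which is possible for
large $L$ uniformly on $I$. Require that all level $k$ boxes in $3\Lambda$ be
good, and that no cell there contain more than $L$ sites. By the choice of $P$,
this fails with probability at most $CL^DL_k^{-P}+e^{-cL}\le L^{-10D}$.

Take $R=L^{1/2}$. If $\cL$ is formed with $\lambda$ and $u$ is a solution at
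$\lambda'$, then $\cL_Ru=(A_R-A)u+(g'-g)Vu$. In regions well inside $3\Lambda$,
the first term has norm at most $L^Ce^{-\gamma R/5}\bar U$. The second has norm
at most $CLe^{-L^{1/4}}$ times the local norm of $u$. Since
$\Gamma_k\le\exp(L^{\zeta/4})$, Eq.~(\ref{cover}) becomes
\[
\|u\|_\Omega\le\tfrac12\|u\|_{\Omega''}+e^{-L^{2/5}}\bar U ,
\]
where $\Omega''$ extends $\Omega$ by $CL^{1/2}$. Iterating $cL^{1/2}$ times from
$\Lambda$ gives Eq.~(\ref{regular}).\eop

\noindent\emph{Proof of the theorem.} Almost surely, the number of sites in
$Q_y$ is $O((1+|y|)^{1/2})$. Let $W$ be multiplication by $1+|x_j|$. The Schur
test shows that $KW^{-1}$ and $W^{-1/2}[K,W]W^{-1/2}$ are bounded, so Nelson's
commutator theorem~\cite{RS} gives essential self-adjointness.

Also $\sum_j(1+|x_j|)^{-2D}<\infty$ almost surely. By the generalized
eigenfunction expansion~\cite{Berezanskii}, the spectral measure is carried by
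those $\lambda'$ for which $K\psi=\lambda'\psi$ has a nonzero solution with
$|\psi_j|\le C(1+|x_j|)^D$. After multiplication by a constant, the corresponding
field satisfies $U(y)\le(1+|y|)^{D+1}$. We show that, almost surely, every such
field with $\lambda'\in I$ decays exponentially. Then $\psi_j=u(x_j)/\lambda'$ is
square summable, and the spectrum in $I$ is pure point.

The first step, adapted from Refs.~\cite{BK,GK}, confines $\lambda'$ to the
vicinity of a small set of energies. Let $L$ run through the powers of two, and
choose a net in $I$ with spacing $e^{-L^{1/4}}/4$. Tile each of the $L$ shells
\[
10iL\le|x|_\infty\le(10i+1)L,\qquad i=1,\dots,L,
\]
by cubes of side $L$. At a given net point, each shell consists entirely of
regular cubes with probability at least $1/2$, independently of the other
shells. The probability that some net point has no such shell is at most
$Ce^{L^{1/4}}2^{-L}$. By the Borel--Cantelli lemma, for all large $L$ each of our
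fields has a shell on which $U\le L^Ce^{-L^{1/3}}$.

Cut $u$ off in the middle of that shell with a smooth $\chi$, and regard $\chi u$
as a function on the torus $\mathbb T_L=[-15L^2,15L^2)^D$. Equations~(\ref{tail})
and (\ref{cut}), with $R=L/4$, give $\|\cL\chi u\|_{H^{-\sigma}}\le L^Ce^{-L^{1/3}}$
at the energy $\lambda'$. On the other hand, $\|\chi u\|_{H^\sigma}$ stays bounded
away from zero as $L\to\infty$. By Lemma 1(a), the matrix $K$ on $\mathbb T_L$ has
an eigenvalue within $e^{-L^{1/4}}/4$ of $\lambda'$ once $L$ is large.

Let $\mathcal E_L$ consist of one nearest net point for each eigenvalue of this
matrix. Then $\dist(\lambda',\mathcal E_L)\le e^{-L^{1/4}}$. The set $\mathcal E_L$
depends only on the sites in $\mathbb T_L$, and almost surely it has at most
$CL^{2D}$ elements for large $L$.

The second step obtains exponential decay by a counting argument from first
passage percolation~\cite{CGGK}. Take nested tilings by cubes of sides
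$s_j=s_0^{2^j}$, where $s_0$ is a large fixed power of two, ending with the
largest $s_j\le L$. We use only tiles in $20L^2\le|x|_\infty\le200L^2$, whose
regularity is independent of $\mathcal E_L$.

Fix $\lambda\in\mathcal E_L$. All the largest tiles are $\lambda$-regular except
with probability $CL^{2D-5D}$. For $j\ge1$, flag an $s_j$-tile if it contains an
irregular $s_{j-1}$-tile. This has probability at most $1/s_j$, and flags of tiles
that do not touch are independent. There are at most $C^n$ connected sets of $n$
tiles containing a given tile. For a large constant $C_3$ depending only on $D$,
the probability that one of them contains more than $C_3n/\log s_j$ flags is at
most
\[
(2C)^n\,s_j^{-C_3n/(3^D\log s_j)}\le e^{-n}.
\]
Sum over $n\ge L$, over starting tiles, over $j$, and over
$\lambda\in\mathcal E_L$. Almost surely, for all large $L$ and all
$\lambda\in\mathcal E_L$, the largest tiles are all regular and no connected set of
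$n\ge L$ tiles has more than $C_3n/\log s_j$ flags.

Now choose $\lambda\in\mathcal E_L$ within $e^{-L^{1/4}}$ of $\lambda'$, and a
lattice point $y_0$ with $40L^2\le|y_0|_\infty\le160L^2$ and $U(y_0)>0$. Given
$y_i$, let $\Lambda_i$ be the smallest regular tile containing it, with side
$s_{j_i}$. Equation~(\ref{regular}) provides a point $y_{i+1}$ such that
\begin{equation}
\max_{\Lambda_i}U\le e^{-1-\gamma d_i/10}\,U(y_{i+1}),\qquad
d_i=\dist(y_{i+1},3\Lambda_i).
\label{chain}
\end{equation}
Since $U$ increases along this chain, no tile is used twice. The chain must
therefore reach distance $10L^2$ from $y_0$, and we stop it there.

Let $\mathsf L\ge10L^2$ be the length of the polygonal path up to its first
arrival at that distance. The path meets a connected set of between $L$ and
$C\mathsf L/s_j$ tiles of side $s_j$. Every $\Lambda_i$ with $j_i\ge1$ is one of
these tiles and is flagged. Hence
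\[
\mathsf L\le C\sum_i(d_i+s_{j_i})
\le C\sum_i(d_i+s_0)+C\mathsf L\sum_{j\ge1}\frac1{\log s_j}.
\]
The last sum equals $1/\log s_0$, so its contribution is at most $\mathsf L/2$ for
large $s_0$. Thus $\sum_i(1+\gamma d_i/20)\ge cL^2$.

Multiply the inequalities~(\ref{chain}). The polynomial bound on $U$ at the last
point is absorbed by half of the exponent $\gamma d_i/10$ in the last step, up to
a power of $L$. We obtain $U(y_0)\le L^Ce^{-cL^2}$. As $L$ doubles, the allowed
$y_0$ cover all distant lattice points, so $U$ decays exponentially. Countably
many intervals $I$ exhaust $(0,c_*\gamma]$. The remaining point $\lambda=0$ is
almost surely not an eigenvalue, because by (ii) it carries no weight in
$\mathcal N$.

For (ii), it is enough to count eigenvalues of $K$ restricted to a large cube,
since their number per unit volume converges to $\mathcal N$ at its continuity
points. Delete all sites having a neighbor within $\delta=C\lambda/\gamma$. By
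Lemma 1(b) the remaining matrix exceeds $\lambda$. By interlacing, the number of
eigenvalues at most $\lambda$ is no larger than the number of deleted sites,
whose mean density is at most $C(\lambda/\gamma)^D$.

For the lower bound, divide the sample into cubes of diameter
$\lambda/(2\gamma)$. The mean density of cubes containing at least two sites is at
least $c(\lambda/\gamma)^D$. Choosing a pair in each of $n$ such cubes gives $n$
orthonormal vectors $(|i\rangle-|j\rangle)/\sqrt2$. In each of them $K$ has
expectation $1-e^{-\gamma r_{ij}}\le\lambda/2$. The compression of $K$ to their
span is nonnegative with trace at most $n\lambda/2$, so at least $n/2$ of its
eigenvalues are at most $\lambda$. The min-max principle transfers this count to
$K$.\eop

In conclusion, amorphous systems with gas-like disorder and exponential hopping
have a localized phase at the antibonding band edge for every density and in
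every dimension. Every state in this phase decays exponentially, and the
fraction of states it contains stays bounded away from zero as the hopping range
diverges. Any region of extended states is therefore separated from this edge by
an interval of localized states. We have not optimized $c_*$, and we do not claim
that the decay rate is uniform in $\gamma$. Whether extended states occur deeper
in the band, in either 2D or 3D, is not decided by our argument.

\end{document}
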